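\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[colorlinks, linkcolor=blue, citecolor=black]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hr}{\tilde{H}}

\begin{document}

\title[The cohomology of $C_2$-surfaces]{A short computation of the $RO(C_2)$-graded cohomology of $C_2$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazel determined the $RO(C_2)$-graded Bredon cohomology of every closed surface with an involution, in constant $\Z/2$ coefficients, as a module over the cohomology of a point. Her proof rests on Dugger's classification of involutions and on C.~May's structure theorem. We give a short proof that needs neither. In the nonfree case, deleting a suitable disk leaves a graph up to homotopy, and a fundamental class splits off the contribution of the disk. The free case reduces to Poincar\'e duality on the quotient.
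\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Surfaces with a cyclic group action have become a standard family of examples in $RO(G)$-graded cohomology; see \cite{dSLF}, \cite{H}, \cite{H1}, \cite{H2}, and \cite{P}. For $G=C_2$ and constant $\Z/2$ coefficients, Hazel \cite{H} found closed formulas for the cohomology of every such surface. The purpose of this paper is to derive her formulas directly from the cohomology of the two orbits. We first describe the modules involved and state the results, and then compare the proof with earlier work.

\subsection{Three Graphs}
Write $H^{*,*}(-)$ for Bredon cohomology with coefficients in $\underline{\Z/2}$, and $\M_2$ for its value on a point. This ring contains classes $\rho$ and $\tau$ of bidegrees $(1,1)$ and $(0,1)$. Put $A_n=\tau^{-1}\M_2/(\rho^{n+1})$, the module usually introduced as the cohomology of the antipodal sphere $S^n_a$. The three graphs in Figure \ref{fig:graphs} have reduced cohomology $\Sigma^{1,0}\M_2$, $\Sigma^{1,1}\M_2$, and $\Sigma^{1,0}A_0$, from left to right. They will account for all the one-dimensional summands in the cohomology of a nonfree surface.

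\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw[blue, very thick] (0,0) circle (0.7);
\draw (0,-1.2) node{$S^{1,0}$};
\draw (3.5,0) circle (0.7);
\fill[blue] (3.5,0.7) circle (0.08);
\fill[blue] (3.5,-0.7) circle (0.08);
\draw[<->] (3.2,1)--(3.8,1);
\draw (3.5,-1.2) node{$S^{1,1}$};
\draw (6.9,0) circle (0.6);
\draw (8.1,0) circle (0.6);
\fill[blue] (7.5,0) circle (0.08);
\draw[<->] (7.2,1)--(7.8,1);
\draw (7.5,-1.2) node{$C_{2+}\wedge S^{1,0}$};
\end{tikzpicture}
\caption{Three $C_2$-graphs, with their fixed sets in blue.}
\label{fig:graphs}
\end{figure}

\subsection{An Example}\label{example}
Let $X$ be $\R P^2$ with the involution $[x:y:z]\mapsto[-x:y:z]$, which fixes one isolated point and one circle. Delete a small invariant disk centered on the circle. What remains is a M\"obius band that retracts onto a copy of $S^{1,1}$, and collapsing this band in $X$ gives $S^{2,1}$. We will see that the two contributions simply add, so
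\[
H^{*,*}(X)\cong \M_2\oplus\Sigma^{1,1}\M_2\oplus\Sigma^{2,1}\M_2.
\]
Every nontrivial, nonfree surface can be treated in the same way.

\subsection{The Result for Nonfree Actions}
A \emph{$C_2$-surface} is a closed, connected surface $X$ with a locally linear involution $\sigma$. Let $\beta=\dim H^1_{sing}(X;\Z/2)$. When $\sigma$ is nontrivial, its fixed set consists of $F$ isolated points and $C$ circles for some $F,C\geq 0$.

\begin{theorem}[Hazel]\label{nonfree}
Let $X$ be a $C_2$-surface whose action is neither trivial nor free. There are isomorphisms of $\M_2$-modules as follows.
\begin{enumerate}
\item[(i)] If $C=0$, then
\[
H^{*,*}(X)\cong \M_2\oplus\left(\Sigma^{1,1}\M_2\right)^{\oplus F-2}\oplus\left(\Sigma^{1,0}A_0\right)^{\oplus\frac{\beta-F}{2}+1}\oplus\Sigma^{2,2}\M_2.
\]
\item[(ii)] If $C>0$, then
\begin{align*}
H^{*,*}(X)\cong{}& \M_2\oplus\left(\Sigma^{1,1}\M_2\right)^{\oplus F+C-1}\oplus\left(\Sigma^{1,0}\M_2\right)^{\oplus C-1}\\
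&\oplus\left(\Sigma^{1,0}A_0\right)^{\oplus\frac{\beta-F}{2}+1-C}\oplus\Sigma^{2,1}\M_2.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{The Result for Free Actions}
For a free $C_2$-surface $Z$ and a closed, connected surface $Y$, the equivariant connected sum $Z\#_2Y$ is formed by replacing two disjoint conjugate disks in $Z$ with two conjugate copies of $Y$ minus a disk. The two cases below are distinguished in \cite{H} by means of this construction. We also describe them by a cup square, which makes it evident that they are exhaustive.

\begin{theorem}[Hazel]\label{free}
Let $X$ be a $C_2$-surface with a free action, and let $w\in H^1_{sing}(X/C_2;\Z/2)$ classify the double cover $X\to X/C_2$.
\begin{enumerate}
\item[(i)] If $w^2\neq 0$, then as $\M_2$-modules
\[
H^{*,*}(X)\cong A_2\oplus\left(\Sigma^{1,0}A_0\right)^{\oplus\beta/2}.
\]
This case applies whenever $X\cong S^2_a\#_2Y$.
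\item[(ii)] If $w^2=0$, then as $\M_2$-modules
\[
H^{*,*}(X)\cong A_1\oplus\Sigma^{1,0}A_1\oplus\left(\Sigma^{1,0}A_0\right)^{\oplus\frac{\beta-2}{2}}.
\]
This case applies whenever $X\cong Z\#_2Y$ for a free $C_2$-torus $Z$.
\end{enumerate}
\end{theorem}

\subsection{Relation to Earlier Work}
These formulas are Theorems 6.6 and 5.5 of \cite{H}. Hazel builds each surface by equivariant surgery, following Dugger's classification \cite{D}, and determines a differential and an extension for each kind of surgery. Several of these are settled by a theorem on top classes \cite[Appendix A]{H}, which depends in turn on C.~May's structure theorem \cite{M}. The later computations in \cite{H2} and \cite{P} also proceed from a classification. For real varieties, \cite{dSFO} combines the structure theorem with equivariant Poincar\'e duality. The proof below uses no classification of involutions, no structure theorem, and no equivariant Poincar\'e duality. A single splitting, Lemma \ref{top}, replaces all of the differentials and extensions.

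Several of the ideas have earlier sources. The choice of a disk on a fixed component of largest dimension is Hazel's, as is the statement that the resulting collapse map induces a split injection \cite[Corollary A.2]{H}. She proves this in every dimension, using the structure theorem and the self-injectivity of $\M_2$. We need it only for surfaces, and give an independent proof. Fundamental classes in $RO(G)$-graded homology are familiar for manifolds modeled on a single representation \cite{CW}, although our surfaces need not be of that kind. The use of gaps in the cohomology of a point to split off cells goes back at least to Lewis \cite{L}; related splittings for $4$-manifolds appear in \cite{BDK}. The simplifications of surfaces and graphs in Section \ref{sec:tools} are equivariant versions of textbook ones, and Lemma \ref{borel} is the well-known comparison with Borel cohomology.

\subsection{Organization of the Paper}
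Section \ref{sec:prelim} lists the standard facts that we assume, and Section \ref{sec:tools} contains two lemmas about graphs. Theorem \ref{free} is proved in Section \ref{sec:free}, and Theorem \ref{nonfree} in Section \ref{sec:nonfree}.

\section{Preliminaries}\label{sec:prelim}

The background on Bredon theory in this section can be found in \cite{Alaska} and \cite[Sections 2--3]{M}. Singular homology and cohomology always have $\Z/2$ coefficients.

\subsection{Bigraded Homology and Cohomology}\label{theory}
Let $\R^{p,q}$ be the sum of $p-q$ trivial and $q$ sign representations, and let $S^{p,q}$ be its one-point compactification. Bredon theory is represented by a commutative ring $C_2$-spectrum $H=H\underline{\Z/2}$ with underlying spectrum $H\Z/2$. For a finite $C_2$-CW complex $W$ and integers $p,q$, we have
\[
H_{p,q}(W)=[S^{p,q},H\wedge W_+]_{C_2},\qquad H^{p,q}(W)=[W_+,S^{p,q}\wedge H]_{C_2}.
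\]
The product on $H$ gives the Kronecker pairing
\[
\langle-,-\rangle\colon H^{p,q}(W)\otimes H_{a,b}(W)\to\M_2^{p-a,q-b},
\]
and likewise for reduced groups. It is $\M_2$-linear and satisfies $\langle f^*x,y\rangle=\langle x,f_*y\rangle$.

Forgetting the action defines natural maps $\psi$ to singular homology and cohomology. The cofiber sequence $C_{2+}\to S^{0,0}\to S^{1,1}$ places them in exact sequences
\begin{gather}
H_{p,q}(W)\xrightarrow{\ \psi\ }H_p^{sing}(W)\longrightarrow H_{p,q+1}(W),\label{homles}\\
H^{p,q+1}(W)\xrightarrow{\ \psi\ }H^p_{sing}(W)\longrightarrow H^{p,q}(W)\xrightarrow{\ \rho\ }H^{p+1,q+1}(W).\label{cohles}
\end{gather}
On cohomology, $\psi$ is a ring map with $\psi(\tau)=1$ and $\psi(\rho)=0$. Bredon cochains with constant coefficients are the cellular cochains of the quotient, and the resulting isomorphism $H^{*,0}(W)\cong H^*_{sing}(W/C_2)$ is one of rings. Under it, $\psi$ is pullback along $W\to W/C_2$.

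\subsection{Orbits and Cells}
The part of $\M_2$ with $q\geq0$ is $\Z/2[\rho,\tau]$. For $q<0$, the group $\M_2^{p,q}$ is $\Z/2$ if $q+2\leq p\leq 0$ and is zero otherwise. In particular $\tau^{-1}\M_2=\Z/2[\rho,\tau^{\pm1}]$, and
\begin{equation}\label{gap}
\M_2^{p,q}=0\quad\text{whenever } q<0 \text{ and } p\leq q+1.
\end{equation}
The free orbit has cohomology $A_0$. The suspension and induction isomorphisms give
\begin{equation}\label{cells}
\begin{aligned}
\Hr^{*,*}(S^{a,b})&\cong\Sigma^{a,b}\M_2, & \Hr_{p,q}(S^{a,b})&\cong\M_2^{a-p,b-q},\\
\Hr^{*,*}(C_{2+}\wedge S^{d,0})&\cong\Sigma^{d,0}A_0,\quad & \Hr_{p,q}(C_{2+}\wedge S^{d,0})&\cong\Hr_p^{sing}(S^d).
\end{aligned}
\end{equation}

\subsection{Triangulations}\label{triang}
Let $X$ be a nontrivial $C_2$-surface. Each fixed point has a chart isomorphic to $\R^{2,2}$ or $\R^{2,1}$, according to whether it is isolated or lies on a fixed circle. We call the closed unit disk in such a chart a \emph{linear disk}. The quotient $X/C_2$ is a compact surface, possibly with boundary. Lift a sufficiently fine triangulation of it in which the image of the fixed set is a subcomplex. Then $\sigma$ is simplicial, and any simplex that it preserves is fixed pointwise. Thus $X$ is a finite $C_2$-CW complex, and $\sigma t\neq t$ for every triangle $t$. The same construction applies to the complement of the interior of a linear disk.

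\section{Two Computational Tools}\label{sec:tools}

The first lemma replaces a punctured surface by a graph, and the second computes the cohomology of a graph. By a \emph{$C_2$-graph} we mean a finite $C_2$-CW complex of dimension at most one.

\begin{lemma}\label{spine}
Let $X'$ be the complement of the interior of a linear disk in a nontrivial $C_2$-surface. Then $X'$ deformation retracts equivariantly onto a connected $C_2$-graph that contains every fixed point of $X'$.
\end{lemma}

\begin{proof}
Triangulate $X'$ as in \ref{triang}. It is a connected surface with nonempty boundary, so $H_2^{sing}(X')=0$. Let $K$ be an invariant subcomplex containing a triangle. The sum of the triangles of $K$ cannot be a mod $2$ cycle, so some edge $e$ lies in exactly one triangle $t$ of $K$. Since $\sigma t$ is a different triangle of $K$, we have $e\not\subset\sigma t$, and hence $\sigma e\not\subset t$. We may therefore push in $t$ from $e$ and $\sigma t$ from $\sigma e$ at the same time. This is an equivariant deformation retraction onto a smaller invariant subcomplex, and it removes no fixed point. Start with $K=X'$ and repeat until no triangles remain.
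\end{proof}

\begin{lemma}\label{graph}
Let $\Gamma$ be a connected $C_2$-graph with nonempty fixed set, and let $b_i=\dim H_i^{sing}(\Gamma^{C_2})$. Then
\[
H^{*,*}(\Gamma)\cong\M_2\oplus\left(\Sigma^{1,1}\M_2\right)^{\oplus b_0-1}\oplus\left(\Sigma^{1,0}\M_2\right)^{\oplus b_1}\oplus\left(\Sigma^{1,0}A_0\right)^{\oplus m},
\]
where $m$ is determined by $1-\chi(\Gamma)=(b_0-1)+b_1+2m$.
\end{lemma}

\begin{proof}
We use two moves that preserve the equivariant homotopy type: collapsing an equivariantly contractible subcomplex, and changing an attaching map by an equivariant homotopy.

First collapse a maximal tree in each component of $\Gamma^{C_2}$. The fixed set now consists of $b_0$ vertices and $b_1$ loops, each a copy of $S^{1,0}$. If some vertex is not fixed, then by connectedness some edge $e$ joins a fixed vertex to a nonfixed one. The union $e\cup\sigma e$ is an arc reflected about its midpoint. Collapsing it reduces the number of vertices and leaves the fixed set unchanged. So we may assume that every vertex is fixed.

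Choose a maximal tree $T$ in the underlying graph. It has $b_0-1$ edges, none of which is fixed, since the fixed edges are loops. Each edge $e$ of $T$ has the same endpoints as $\sigma e$, so $e\cup\sigma e\cong S^{1,1}$. Let $m$ be the number of conjugate pairs of nonfixed edges outside $T\cup\sigma T$. For each such pair $f,\sigma f$, slide one end of $f$ along $T$ until it meets the other, and move $\sigma f$ symmetrically along $\sigma T$. The pair becomes a copy of $C_{2+}\wedge S^{1,0}$ attached at a vertex.

The graph is now obtained from a point by successively wedging on, at fixed points, $b_0-1$ copies of $S^{1,1}$, $b_1$ copies of $S^{1,0}$, and $m$ copies of $C_{2+}\wedge S^{1,0}$. Each piece adds its reduced cohomology \eqref{cells} as a direct summand. The three kinds of pieces lower the Euler characteristic by $1$, $1$, and $2$, respectively.
\end{proof}

\section{Computation in the Free Case}\label{sec:free}

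Let $X$ be a free $C_2$-surface and put $Q=X/C_2$. Viewed as a homomorphism $\pi_1(Q)\to\Z/2$, the class $w$ has kernel $\pi_1(X)$. It is therefore the only nonzero class in $H^1_{sing}(Q)$ that pulls back to zero on $X$.

\begin{lemma}\label{borel}
We have $H^{*,*}(X)\cong H^*_{sing}(Q)[\tau^{\pm1}]$, where $\M_2$ acts through $\tau^{-1}\M_2$ and $\rho$ acts as $\tau w$.
\end{lemma}

\begin{proof}
Multiplication by $\tau$ is bijective on $A_0$. All cells of $X$ are free, so by the five lemma it is bijective on $H^{*,*}(X)$. Hence $H^{*,*}(X)=H^{*,0}(X)[\tau^{\pm1}]$, and it remains to identify $u=\tau^{-1}\rho\in H^{1,0}(X)\cong H^1_{sing}(Q)$. Take $p=q=0$ in \eqref{cohles}. The first map is onto, because $X$ is connected and $\psi(\tau)=1$. So the last map is injective and $u\neq0$. On the other hand $\psi(u)=\psi(\rho)=0$. Thus $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
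By Lemma \ref{borel}, it suffices to decompose $H^*_{sing}(Q)$ under multiplication by $w$. A summand with basis $x,wx,\dots,w^nx$, where $x$ has degree $p$, contributes $\Sigma^{p,0}A_n$.

From $\chi(X)=2\chi(Q)$ we get $\dim H^1_{sing}(Q)=\beta/2+1$. Since $w\neq0$, Poincar\'e duality provides $v\in H^1_{sing}(Q)$ with $wv\neq0$. So the kernel $N$ of $w\colon H^1_{sing}(Q)\to H^2_{sing}(Q)$ has dimension $\beta/2$. If $w^2\neq0$, then $w\notin N$ and
\[
H^*_{sing}(Q)=\operatorname{span}\{1,w,w^2\}\oplus N.
\]
If $w^2=0$, choose a complement $N'$ to the span of $w$ in $N$. Then
\[
H^*_{sing}(Q)=\operatorname{span}\{1,w\}\oplus\operatorname{span}\{v,wv\}\oplus N'.
\]
These decompositions give the two formulas.

Now suppose $X=Z\#_2Y$. Mapping each punctured copy of $Y$ to the disk it replaced gives an equivariant map $X\to Z$. The induced map of quotients pulls $w$ back to $w$, and it is an isomorphism on $H^2_{sing}$ because it has mod $2$ degree one. So we need only decide whether $w^2$ vanishes for $Z$.

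For $Z=S^2_a$ the quotient is $\R P^2$, and $w^2\neq0$. If $Z$ is a torus, the Stiefel--Whitney class $w_1$ of $Z/C_2$ pulls back to zero, so it is $0$ or $w$. In either case $w_1w=w_1^2$. On a closed surface, Wu's formulas say that $x^2=w_1x$ for $x\in H^1_{sing}$ and that $w_1^2$ is the mod $2$ Euler characteristic. Since $\chi(Z/C_2)=0$, we obtain $w^2=w_1w=w_1^2=0$.
\end{proof}

\section{Computation in the Nonfree Case}\label{sec:nonfree}

The lemmas of Section \ref{sec:tools} handle a punctured surface. We now show that restoring a well-chosen disk adds exactly one free summand.

\begin{notation}
Let $X$ be a nontrivial, nonfree $C_2$-surface. Put $k=1$ if $C>0$ and $k=2$ if $C=0$, so that $\dim X^{C_2}=2-k$. Choose a linear disk modeled on $\R^{2,k}$, and let $X'$ be the complement of its interior. There is a cofiber sequence
\begin{equation}\label{cofiber}
X'_+\longrightarrow X_+\xrightarrow{\ c\ }S^{2,k}.
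\end{equation}
Let $\Gamma\simeq X'$ be a graph as in Lemma \ref{spine}.
\end{notation}

\begin{lemma}\label{top}
As $\M_2$-modules, $H^{*,*}(X)\cong H^{*,*}(\Gamma)\oplus\Sigma^{2,k}\M_2$.
\end{lemma}

\begin{proof}
By \eqref{cells} and \eqref{gap},
\begin{align*}
\Hr_{2,k+1}(C_{2+}\wedge S^{d,0})&\cong\Hr_2^{sing}(S^d)=0 &&\text{for } d\leq1,\\
\Hr_{2,k+1}(S^{d,0})&\cong\M_2^{d-2,-k-1}=0 &&\text{for } d\leq 2-k,\\
\Hr_{2,k+1}(S^{2,k})&\cong\M_2^{0,-1}=0.
\end{align*}
The first two lines cover all the cells of $\Gamma$, so $H_{2,k+1}(X')=0$. The third line and \eqref{cofiber} then give $H_{2,k+1}(X)=0$. By \eqref{homles}, the mod $2$ fundamental class $[X]$ is equal to $\psi(\mu)$ for some $\mu\in H_{2,k}(X)$.

Since $\psi(c_*\mu)=c_*[X]\neq0$, the class $c_*\mu$ is the generator of $\Hr_{2,k}(S^{2,k})\cong\Z/2$. If $\iota$ denotes the generator of $\Hr^{*,*}(S^{2,k})\cong\Sigma^{2,k}\M_2$, then
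\[
\langle c^*\iota,\mu\rangle=\langle\iota,c_*\mu\rangle=1.
\]
Thus $x\mapsto\langle x,\mu\rangle\iota$ is an $\M_2$-linear left inverse of $c^*$. The long exact cohomology sequence of \eqref{cofiber} therefore reduces to a split short exact sequence
\[
0\longrightarrow\Sigma^{2,k}\M_2\xrightarrow{\ c^*\ }H^{*,*}(X)\longrightarrow H^{*,*}(\Gamma)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfree}]
By Lemma \ref{top}, it remains to find the numbers $b_0$, $b_1$, and $m$ of Lemma \ref{graph}. The graph $\Gamma$ has the same fixed set as $X'$, and $1-\chi(\Gamma)=2-\chi(X)=\beta$.

(i) If $C=0$, the fixed set of $X'$ consists of $F-1$ points. It is not empty. Otherwise $X'\to X'/C_2$ would be a double cover that is nontrivial over the only boundary circle $S^1_a/C_2$, which is impossible because that circle is zero in $H_1^{sing}(X'/C_2)$. So Lemma \ref{graph} applies, with
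\[
b_0-1=F-2,\qquad b_1=0,\qquad m=\tfrac{\beta-F}{2}+1.
\]

(ii) If $C>0$, the fixed set of $X'$ consists of $F$ points, $C-1$ circles, and one arc. So Lemma \ref{graph} applies, with
\[
b_0-1=F+C-1,\qquad b_1=C-1,\qquad m=\tfrac{\beta-F}{2}+1-C.\qedhere
\]
\end{proof}

\begin{rmk}
The number $m$ counts pairs of edges, so the fractional exponents in Theorem \ref{nonfree} are automatically nonnegative integers. The known restrictions $F\equiv\beta\pmod 2$ and $F+2C\leq\beta+2$ (see \cite{D}) thus come out of the computation.
\end{rmk}

\begin{rmk}
It matters that the disk is centered on a fixed circle when there is one. In the example of \ref{example}, deleting a disk around the isolated fixed point leaves a M\"obius band equivalent to $S^{1,0}$, with cofiber $S^{2,2}$. Yet $\Sigma^{2,2}\M_2$ is not a summand of $H^{*,*}(X)$. It is nonzero in bidegree $(2,0)$, whereas $H^{2,0}(X)=0$ because $X/C_2$ is a disk.
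\end{rmk}

\begin{thebibliography}{dSFO}

\bibitem[BDK]{BDK} S.~Basu, P.~Dey, and A.~Karmakar, \emph{Equivariant homology decompositions for cyclic group actions on definite 4-manifolds}, arXiv:2109.12874.

\bibitem[CW]{CW} S.~R. Costenoble and S.~Waner, \emph{Equivariant Poincar\'e duality}, Michigan Math. J. \textbf{39} (1992), 325--351.

\bibitem[dSFO]{dSFO} P.~F. dos Santos, C.~Florentino, and J.~Orts, \emph{Characterizing maximal varieties via Bredon cohomology}, arXiv:2310.17554.

\bibitem[dSLF]{dSLF} P.~F. dos Santos and P.~Lima-Filho, \emph{Bigraded invariants for real curves}, Algebr. Geom. Topol. \textbf{14} (2014), 2809--2852.

\bibitem[D]{D} D.~Dugger, \emph{Involutions on surfaces}, J. Homotopy Relat. Struct. \textbf{14} (2019), 919--992.

\bibitem[H1]{H} C.~Hazel, \emph{The $RO(C_2)$-graded cohomology of $C_2$-surfaces in $\underline{\Z/2}$-coefficients}, Math. Z. \textbf{297} (2021), 961--996. Numbering follows arXiv:1907.07280.

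\bibitem[H2]{H1} C.~Hazel, \emph{Equivariant fundamental classes in $RO(C_2)$-graded cohomology with $\underline{\Z/2}$-coefficients}, Algebr. Geom. Topol. \textbf{21} (2021), 2799--2856.

\bibitem[H3]{H2} C.~Hazel, \emph{The cohomology of $C_2$-surfaces with $\underline{\Z}$-coefficients}, arXiv:2112.04656.

\bibitem[L]{L} L.~G. Lewis, Jr., \emph{The $RO(G)$-graded equivariant ordinary cohomology of complex projective spaces with linear $\Z/p$ actions}, Algebraic topology and transformation groups (G\"ottingen, 1987), Lecture Notes in Math., vol.~1361, Springer, 1988, pp.~53--122.

\bibitem[M1]{M} C.~May, \emph{A structure theorem for $RO(C_2)$-graded Bredon cohomology}, Algebr. Geom. Topol. \textbf{20} (2020), 1691--1728.

\bibitem[M2]{Alaska} J.~P. May et al., \emph{Equivariant homotopy and cohomology theory}, CBMS Regional Conference Series in Mathematics, vol.~91, Amer. Math. Soc., 1996.

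\bibitem[P]{P} K.~Pohland, \emph{The $RO(C_3)$-graded Bredon cohomology of $C_3$-surfaces in $\underline{\Z/3}$-coefficients}, arXiv:2306.03948.

\end{thebibliography}

\end{document}
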